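\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\def \leq {\leqslant}
\def \geq {\geqslant}

\begin{document}

\title{A short recursive proof of the existence of\\ cyclic $(v,4,1)$-designs of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Feng and Wang proved that a cyclic $(v,4,1)$-design exists exactly when $v\equiv 1,4\pmod{12}$ and $v\notin\{16,25,28\}$. Their proof has 24 cases and 492 parametrized base blocks found by computer. This paper proves existence for all sufficiently large $v\equiv 1,4\pmod{12}$ by one recursive construction, starting from seven small difference families. The result falls short of their theorem: finitely many orders, below a very large bound, are not reached.
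\end{abstract}

\noindent {\bf Keywords}: cyclic design; perfect difference family; recursive construction

\section{Introduction}

A {\em $(v,k,1)$-design} consists of a set of $v$ points and a family of $k$-subsets, its {\em blocks}, such that any two points lie in a unique block. It is {\em cyclic} if its points can be identified with $\Z_v$ so that every translate of a block is a block. A $(v,4,1)$-design can exist only when $v\equiv 1,4\pmod{12}$, and Hanani \cite{Hanani} showed that this condition suffices.

Peltesohn \cite{Peltesohn} determined the orders of cyclic $(v,3,1)$-designs in 1939. For block size four, the orders $16$, $25$ and $28$ are impossible \cite{cm}. Existence was known for primes $v\equiv 1\pmod{12}$ \cite{chen45}, for four times such a prime \cite{Buratti02}, for $v=12t+1$ with $3\leq t\leq 1000$ \cite{gms}, and for $v=12t+4$ with $3\leq t\leq 50$ \cite{cw}. The problem was settled in 2022.

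\begin{Theorem}\label{thm:zfw}{\rm \cite{zfw}}
The orders of cyclic $(v,4,1)$-designs are the positive integers $v\equiv 1,4\pmod{12}$ other than $16$, $25$ and $28$.
\end{Theorem}

The proof in \cite{zfw} takes most base blocks from six linear families due to Yang and Lin. It covers the remaining differences with a separate list of 18 to 23 blocks for each admissible class modulo $144$. Liu, Feng, Wang and Zhang \cite{lfwz} explained the linear families by means of layered difference families, and used them to construct perfect difference families, which reproves the case $v\equiv 1\pmod{12}$. That work, like the related papers \cite{zgw,zhao}, still completes the linear families with sporadic blocks, one residue class at a time.

Recursive constructions for perfect difference families and matrices are much older \cite{Abrham,gms,kt,Mathon,syw}. As far as we know, they have not produced all large orders in any congruence class. We show that a small change to a construction of Sun, Yu and Wu \cite{syw} does so, for both classes modulo $12$.

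\begin{Theorem}\label{thm:main}
There is a constant $v_0$ such that a cyclic $(v,4,1)$-design exists for every $v\equiv 1,4\pmod{12}$ with $v\geq v_0$.
\end{Theorem}

The proof uses no linear families and no results from \cite{lfwz,zgw,zfw,zhao}. Its only outside inputs are perfect difference families of orders $49$, $97$ and $193$, and Kronecker's density theorem. Every other block is displayed below and can be checked by hand.

{\em Theorem \ref{thm:main} is weaker than Theorem \ref{thm:zfw}.} The constant $v_0$ is computable, but it lies far beyond the ranges of \cite{cw,gms}. We have not found a simpler proof for the orders in between.

The same base blocks give optical orthogonal codes.

\begin{Theorem}\label{thm:ooc}
An optimal $(v,4,1)$-optical orthogonal code exists for every $v\equiv 1,4\pmod{12}$ with $v\geq v_0$.
\end{Theorem}

\section{Preliminaries}

For a finite family $\F$ of $4$-subsets ({\em base blocks}) of an abelian group $G$, let $\Delta\F$ be the multiset of all $x-y$, where $x$ and $y$ are distinct points of a base block. Call a set $X\subseteq G$ {\em decomposable} if $X=\Delta\F$ for some $\F$, with each element occurring once. The empty set is decomposable, and so is any disjoint union of decomposable sets. A decomposition of $\Z_v\setminus\{0\}$ is a {\em $(v,4,1)$-cyclic difference family} (CDF). When $4\mid v$, a decomposition of $\Z_v\setminus\{0,v/4,v/2,3v/4\}$ is a {\em $(v,4,4,1)$-CDF}.

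\begin{Lemma}\label{lem:design}{\rm \cite{cm}}
A $(v,4,1)$-CDF or a $(v,4,4,1)$-CDF yields a cyclic $(v,4,1)$-design.
\end{Lemma}

\begin{proof}
The translates of the base blocks cover once each pair whose difference is in $\Delta\F$. In the second case, add the cosets of the subgroup of order four.
\end{proof}

We work in $\Z_h\times\Z$ with $h\in\{1,2\}$, and identify $\Z$ with the subgroup $\{0\}\times\Z$. For a positive odd integer $n$, put
$$I_n=\{x\in\Z:|x|\leq (n-1)/2\},\qquad I_n^*=I_n\setminus\{0\}.$$
For positive odd integers $w$ and $n$, write
$$w\preceq_h n\quad\text{if $w\leq n$ and $\Z_h\times(I_n\setminus I_w)$ is decomposable.}$$
This relation is reflexive and transitive. We think of $I_w$ as a hole in $I_n$. Call $n$ {\em $h$-perfect} if $1\preceq_h n$. Thus $n$ is $1$-perfect precisely when an $(n,4,1)$-perfect difference family exists, and then $n\equiv 1\pmod{12}$.

\begin{Lemma}\label{lem:CDF}
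If $n$ is $1$-perfect, then an $(n,4,1)$-CDF exists. If $n$ is $2$-perfect, then a $(2n+2,4,4,1)$-CDF exists.
\end{Lemma}

\begin{proof}
For the first claim, reduce modulo $n$. For the second, let $v=2n+2$, so that $I_n^*$ consists of the integers $x$ with $0<|x|<v/4$. The homomorphism $(\varepsilon,x)\mapsto x+\varepsilon v/2$ maps $\Z_2\times I_n^*$ bijectively onto $\Z_v\setminus\{0,v/4,v/2,3v/4\}$.
\end{proof}

The block $\{0,1,4,6\}$ shows that $13$ is $1$-perfect. The other three orders in the next lemma are among the small cases recorded in \cite{abel}; see also \cite{gms}.

\begin{Lemma}\label{lem:small1}{\rm \cite{abel}}
The integers $13$, $49$, $97$ and $193$ are $1$-perfect.
\end{Lemma}

\begin{Lemma}\label{lem:small2}
The integers $25$, $31$ and $37$ are $2$-perfect.
\end{Lemma}

\begin{proof}
Write $x$ for $(0,x)$ and $x^*$ for $(1,x)$. In each part of Table \ref{tab:small}, the last column contains $d$ and $d^*$ once for every $1\leq d\leq (n-1)/2$.
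\end{proof}

\begin{table}[t]
\caption{Base blocks for Lemma \ref{lem:small2}}\label{tab:small}
\begin{center}
\begin{tabular}{|c|l|l|}\hline
$n$ & Base block & Differences, up to sign\\\hline
$25$ & $\{0,3^*,4,12\}$ & $3^*,\ 4,\ 12,\ 1^*,\ 9^*,\ 8$\\
 & $\{0,2,7,12^*\}$ & $2,\ 7,\ 12^*,\ 5,\ 10^*,\ 5^*$\\
 & $\{0,1,7^*,11\}$ & $1,\ 7^*,\ 11,\ 6^*,\ 10,\ 4^*$\\
 & $\{0,2^*,8^*,11^*\}$ & $2^*,\ 8^*,\ 11^*,\ 6,\ 9,\ 3$\\\hline
$31$ & $\{0,3,4^*,15\}$ & $3,\ 4^*,\ 15,\ 1^*,\ 12,\ 11^*$\\
 & $\{0,5^*,9^*,15^*\}$ & $5^*,\ 9^*,\ 15^*,\ 4,\ 10,\ 6$\\
 & $\{0,1,8,14^*\}$ & $1,\ 8,\ 14^*,\ 7,\ 13^*,\ 6^*$\\
 & $\{0,2^*,9,14\}$ & $2^*,\ 9,\ 14,\ 7^*,\ 12^*,\ 5$\\
 & $\{0,2,10^*,13\}$ & $2,\ 10^*,\ 13,\ 8^*,\ 11,\ 3^*$\\\hline
$37$ & $\{0,2,12,16\}$ & $2,\ 12,\ 16,\ 10,\ 14,\ 4$\\
 & $\{0,3,11^*,16^*\}$ & $3,\ 11^*,\ 16^*,\ 8^*,\ 13^*,\ 5$\\
 & $\{0,3^*,4^*,18\}$ & $3^*,\ 4^*,\ 18,\ 1,\ 15^*,\ 14^*$\\
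 & $\{0,5^*,12^*,18^*\}$ & $5^*,\ 12^*,\ 18^*,\ 7,\ 13,\ 6$\\
 & $\{0,2^*,11,17^*\}$ & $2^*,\ 11,\ 17^*,\ 9^*,\ 15,\ 6^*$\\
 & $\{0,7^*,8,17\}$ & $7^*,\ 8,\ 17,\ 1^*,\ 10^*,\ 9$\\\hline
\end{tabular}
\end{center}
\end{table}

\section{Recursive constructions for cyclic difference families}

Section \ref{sec:product} recalls the usual product construction and adds a version over $\Z_2$. Section \ref{sec:gap} gives the main recursion, in which one parameter can be varied independently of the order of the input. Section \ref{sec:iterate} uses that parameter as a digit to reach all large orders.

\subsection{Revisit of the product construction}\label{sec:product}

We write $X\oplus Y$ for the sumset $X+Y$ when all the sums $x+y$ are distinct. Part (1) of the next lemma, and Lemma \ref{lem:mult} for $h=1$, are known: they combine constructions of Kotzig and Turgeon \cite{kt} and Abrham \cite{Abrham}. Part (2) signs the same blocks in the manner of a Bhaskar Rao design.

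\begin{Lemma}\label{lem:product}
Let $X\subseteq\Z_h\times\Z$ and $Y\subseteq\Z$ be decomposable, and suppose that the sums $x+y$ with $x\in X$ and $y\in Y$ are distinct.
\begin{itemize}
\item[$(1)$] The set $X\oplus Y$ is decomposable.
\item[$(2)$] If $h=1$, then $\Z_2\times(X\oplus Y)$ is decomposable.
\end{itemize}
\end{Lemma}

\begin{proof}
No sum $x+y$ is zero, since it would then equal $(-x)+(-y)$. It is enough to treat one base block $\{b_i\}$ of $X$ and one base block $\{c_j\}$ of $Y$. Index both by $\{\infty\}\cup\Z_3$, and attach the point $b_i+c_j$ to the cell $(i,j)$ of a $4\times4$ array. Call a pair of cells {\em oblique} if they are in different rows and different columns. The elements to be covered are the differences of the oblique pairs, taken in both orders.

(1) Take the twelve blocks $\{b_i+c_{\sigma(i)}\}$, where $\sigma$ is an even permutation. The group $A_4$ is sharply $2$-transitive, so each oblique pair lies in exactly one of them.

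(2) We use all 24 permutations, and give each cell of each one a label in $\Z_2$, which becomes the first coordinate of its point. Each oblique pair must occur once with equal labels and once with different labels. Let $\Z_3\times\Z_3$ act on the cells by translation, fixing $\infty$. Take the distinct translates of the following sets, where a star denotes the label $1$:
\begin{align*}
S_1&=\{(\infty,\infty),(0,0),(1,1),(2,2)\}, & S_2&=\{(\infty,\infty)^*,(0,0),(1,2),(2,1)\},\\
S_3&=\{(\infty,0),(0,\infty),(1,2)^*,(2,1)\}, & S_4&=\{(\infty,0),(0,\infty)^*,(1,1)^*,(2,2)\}.
\end{align*}
Their orbits have lengths $3,3,9,9$. Write $\alpha$ for a step $\infty\to i$ and $\beta$ for a step $i\to i+1$, where $i\in\Z_3$, and write $-\alpha,-\beta$ for the reverse steps. Order each oblique pair so that its row step is $\alpha$ or $\beta$. The row and column steps then divide the 72 oblique pairs into eight orbits of length nine, which occur as follows:
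\begin{center}\small\tabcolsep 4pt
\begin{tabular}{|l|cccccccc|}\hline
Orbit & $(\alpha,\alpha)$ & $(\alpha,-\alpha)$ & $(\alpha,\beta)$ & $(\alpha,-\beta)$ & $(\beta,\alpha)$ & $(\beta,-\alpha)$ & $(\beta,\beta)$ & $(\beta,-\beta)$\\\hline
Equal labels & $S_1$ & $S_3$ & $S_3$ & $S_4$ & $S_4$ & $S_3$ & $S_1$ & $S_2$\\
Different labels & $S_2$ & $S_4$ & $S_4$ & $S_3$ & $S_3$ & $S_4$ & $S_4$ & $S_3$\\\hline
\end{tabular}
\end{center}
An entry $S_1$ or $S_2$ accounts for three pairs of that set, and an entry $S_3$ or $S_4$ for one pair. So in each entry the translates cover the orbit exactly once.
\end{proof}

\begin{Lemma}\label{lem:mult}
Let $b$ be $1$-perfect.
\begin{itemize}
\item[$(1)$] If $a$ is $h$-perfect, then $b\preceq_h ab$. In particular, products of $1$-perfect integers are $1$-perfect.
\item[$(2)$] If $a$ is both $1$-perfect and $h$-perfect, and $b\preceq_h n$, then $b\preceq_h an$.
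\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that $w\preceq_h n$ and that $c$ is $1$-perfect. The set $X=\Z_h\times c(I_n\setminus I_w)$ is decomposable, as one sees by multiplying all second coordinates by $c$. Moreover,
$$\Z_h\times(I_{cn}\setminus I_{cw})=X\oplus I_c=X\cup(X\oplus I_c^*).$$
Hence $cw\preceq_h cn$ by Lemma \ref{lem:product}(1). Applying this to $1\preceq_h a$ with $c=b$ gives (1). Applying it to $b\preceq_h n$ with $c=a$ gives $b\preceq_h ab\preceq_h an$, which is (2).
\end{proof}

\subsection{Modification of Sun, Yu and Wu's construction}\label{sec:gap}

Sun, Yu and Wu \cite[Theorem 2.6]{syw} build a perfect difference matrix of order $Kn+K-1$ by placing $K$ intervals of length $n$ in a row, separated by single points. The separating points and the centres of the intervals form an arithmetic progression of length $2K-1$, which is treated on its own. We replace the single points by intervals of any suitable length $p$, and keep a central hole of length $w$ so that the step can be repeated.

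\begin{Lemma}\label{lem:gap}
Let $K$ and $p$ be $1$-perfect, and let $2K-1$ be $h$-perfect. If $p\preceq_1 w$ and $w\preceq_h n$, then
$$w\preceq_h Kn+(K-1)p.$$
\end{Lemma}

\begin{proof}
Put $m=n+p$, which is even, and $n'=Kn+(K-1)p$. Cut $I_{n'}$ into consecutive intervals whose lengths are $n,p,n,\ldots,p,n$. Their centres form the set $\frac m2I_{2K-1}$, and the centres of the $K$ intervals of length $n$ form the set $mI_K$. Split each of these $K$ intervals according to $I_p\subseteq I_w\subseteq I_n$. This gives the partition
$$I_{n'}\setminus I_w=\Big((I_n\setminus I_w)\oplus mI_K\Big)\ \cup\ \Big((I_w\setminus I_p)\oplus mI_K^*\Big)\ \cup\ \Big(\tfrac m2I_{2K-1}^*\oplus I_p\Big).$$
We show that the product of $\Z_h$ with each part is decomposable.

The first product is $X\cup(X\oplus mI_K^*)$, where $X=\Z_h\times(I_n\setminus I_w)$. The third is $X'\cup(X'\oplus I_p^*)$, where $X'=\Z_h\times\frac m2I_{2K-1}^*$. Both are decomposable by Lemma \ref{lem:product}(1). The second part is the sum of two decomposable subsets of $\Z$, so Lemma \ref{lem:product}(1) applies if $h=1$ and Lemma \ref{lem:product}(2) applies if $h=2$.
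\end{proof}

To use $p$ as a digit, we need many equally spaced values for it. The recursion supplies these itself.

\begin{Lemma}\label{lem:AP}
For every $\ell\geq1$ there is an arithmetic progression of $\ell+1$ integers, all $1$-perfect, with common difference $576\cdot49^{\ell-1}$.
\end{Lemma}

\begin{proof}
Let $w=n_0=13\cdot49^{\ell-1}$, and choose any $q_1,\ldots,q_\ell\in\{1,13\}$. By Lemmas \ref{lem:small1} and \ref{lem:mult}(1), the integers $w$ and $49^{i-1}q_i$ are $1$-perfect, and $49^{i-1}q_i\preceq_1 w$. Define $n_i=49n_{i-1}+48\cdot49^{i-1}q_i$ for $1\leq i\leq\ell$. Lemma \ref{lem:gap} with $K=49$ gives $w\preceq_1 n_i$ for each $i$ in turn. Hence
$$n_\ell=49^\ell w+48\cdot49^{\ell-1}(q_1+\cdots+q_\ell)$$
is $1$-perfect. The sum in brackets takes the values $\ell+12j$ for $0\leq j\leq\ell$.
\end{proof}

\subsection{Iteration of the construction}\label{sec:iterate}

The next lemma is purely arithmetical. It rests on the familiar fact that the products of powers of two multiplicatively independent integers have consecutive ratios tending to $1$.

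\begin{Lemma}\label{lem:growth}
Let $N\geq1$, $c_1,c_2\geq0$ and $\mu_1,\mu_2\geq2$ be integers such that $\gcd(\mu_1\mu_2,N)=1$ and $\log\mu_1/\log\mu_2$ is irrational. Let $S$ be a set of positive integers such that, for $i=1,2$,
\begin{equation}\label{eqn:rule}
x\in S\quad\Longrightarrow\quad \mu_ix+c_i+jN\in S\ \text{ for all }\ 0\leq j<\mu_i.
\end{equation}
If $x_0\in S$, then $S$ contains all sufficiently large integers congruent to $x_0$ modulo $N$.
\end{Lemma}

\begin{proof}
Applying the $i$-th rule $e$ times gives a rule of the same form with multiplier $\mu_i^e$, because the $e$ choices of $j$ act as digits in base $\mu_i$. The map $x\mapsto\mu_ix+c_i$ permutes $\Z_N$, so some iterate of it is the identity. We may therefore assume that $\mu_ix_0+c_i=x_0+d_iN$ for integers $d_i\geq0$.

Let $U$ be the union of the real intervals $[y,y+1)$ over all integers $y\geq0$ with $x_0+yN\in S$. We must show that $U$ contains all large reals. It contains $[0,1)$, and by \eqref{eqn:rule} it is mapped into itself by
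$$g_i(\xi)=\mu_i\xi+d_i=\mu_i(\xi+\gamma_i)-\gamma_i,\qquad\text{where }\gamma_i=d_i/(\mu_i-1)\geq0.$$
For integers $a,b\geq0$, put $M=\mu_1^a\mu_2^b$. The image of $[0,1)$ under $g_1^ag_2^b$ is $[M\theta,M(\theta+1))$, where
$$\theta=\gamma_2+(\gamma_1-\gamma_2)\mu_2^{-b}-\gamma_1/M.$$
Choose $b_0$ so that $|\theta-\gamma_2|<1/3$ whenever $b\geq b_0$. Then
\begin{equation}\label{eqn:intervals}
\big[M(\gamma_2+\tfrac13),\ M(\gamma_2+\tfrac23)\big]\subseteq U\qquad\text{for all }a\geq0\text{ and }b\geq b_0.
\end{equation}
By Kronecker's theorem, the numbers $b\log\mu_2$ with $b\geq b_0$ are dense modulo $\log\mu_1$. So for every $\epsilon>0$, finitely many of them already leave no gap longer than $\epsilon$. It follows that, when the values $M$ in \eqref{eqn:intervals} are listed in increasing order, consecutive ratios tend to $1$. Consecutive intervals in \eqref{eqn:intervals} therefore overlap from some point on.
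\end{proof}

\begin{Theorem}\label{thm:one}
Let $p$ be $1$-perfect. Then $p\preceq_1 n$ for all sufficiently large $n\equiv1\pmod{12}$. In particular, all sufficiently large $n\equiv1\pmod{12}$ are $1$-perfect.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:AP} there are $1$-perfect integers $p_j=p_0+jD$ for $0\leq j<13\cdot97$, where the prime factors of $D$ are $2$, $3$ and $7$. Put
$$w=p\prod_jp_j,\qquad N=96D,\qquad S=\{n:w\preceq_1 n\}.$$
By Lemma \ref{lem:mult}(1), $w$ is $1$-perfect, $p\preceq_1 w$, and $p_j\preceq_1 w$ for every $j$. So it suffices to show that $S$ contains all large $n\equiv1\pmod{12}$.

Let $n\in S$. Lemma \ref{lem:mult}(2) gives $13n,\,97n\in S$. Since $97$ and $193$ are $1$-perfect, Lemma \ref{lem:gap} with $K=97$ gives
$$97n+96\in S\qquad\text{and}\qquad 97n+96p_0+jN\in S\quad(0\leq j<13\cdot97).$$
Thus \eqref{eqn:rule} holds with $\mu_1=97$. Multiplying by $13$ first shows that it also holds with $\mu_2=13\cdot97$.

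By Lemma \ref{lem:growth}, it remains to show that $S$ meets every class modulo $N$ that is congruent to $1$ modulo $12$. The set of classes met by $S$ is closed under the permutations $n\mapsto97n$ and $n\mapsto97n+96$ of $\Z_N$. Being finite, it is closed under their inverses, and hence under $n\mapsto n+96$. Finally, $13$ has order $8$ modulo $96$. So the elements $13^iw$ of $S$ represent all eight classes modulo $96$ that are congruent to $1$ modulo $12$.
\end{proof}

\begin{Theorem}\label{thm:two}
All sufficiently large $n\equiv1\pmod6$ are $2$-perfect.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:one}, we can choose $p_0\equiv1\pmod{12}$ such that every $n\equiv1\pmod{12}$ with $n\geq p_0$ is $1$-perfect.

Since $13$ is $1$-perfect and $25$ is $2$-perfect, Lemma \ref{lem:gap} is available with $h=2$ and $K=13$. With $p=w=1$, it shows that $13n+12$ is $2$-perfect whenever $n$ is. Starting from $25$ and iterating, we obtain a $2$-perfect integer $L\geq p_0$ with $L\equiv1\pmod{12}$ and $13\nmid L$. This $L$ is also $1$-perfect. By Lemma \ref{lem:mult}(1), every power of $L$ is both $1$-perfect and $2$-perfect.

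By Theorem \ref{thm:one}, some power $w$ of $L$ satisfies $p_0+12j\preceq_1 w$ for all $0\leq j<13L$. Let $S=\{n:w\preceq_2 n\}$. All its elements are $2$-perfect. If $n\in S$, then $Ln\in S$ by Lemma \ref{lem:mult}(2), and
$$13n+12p_0+144j\in S\qquad(0\leq j<13L)$$
by Lemma \ref{lem:gap}. Thus \eqref{eqn:rule} holds with $N=144$, $\mu_1=13$ and $\mu_2=13L$.

By Lemma \ref{lem:growth}, it remains to show that $S$ meets every class modulo $144$ that is congruent to $1$ modulo $6$. If $n\in S$ and $n\equiv1\pmod{12}$, then $n$ is $1$-perfect, because $n\geq w\geq p_0$. Lemmas \ref{lem:small2} and \ref{lem:mult}(1) then give $25n,\,31n,\,37n\in S$. Hence $S$ contains
$$25^i37^jw\qquad\text{and}\qquad31\cdot25^i37^jw\qquad\text{for all }i,j\geq0.$$
Modulo $144$, the integers $25$ and $37$ have orders $6$ and $4$. They therefore generate the group of the twelve classes congruent to $1$ modulo $12$. Multiplication by $31$ gives the twelve classes congruent to $7$ modulo $12$.
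\end{proof}

\section{Summary and proofs of the main theorems}

\noindent{\bf Proof of Theorem \ref{thm:main}:} Let $t$ be sufficiently large. Then $12t+1$ is $1$-perfect by Theorem \ref{thm:one}, and $6t+1$ is $2$-perfect by Theorem \ref{thm:two}. Lemma \ref{lem:CDF} gives a $(12t+1,4,1)$-CDF and a $(12t+4,4,4,1)$-CDF. Lemma \ref{lem:design} turns them into cyclic designs of orders $12t+1$ and $12t+4$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:ooc}:} A $(v,4,1)$-optical orthogonal code is equivalent to a family of $4$-subsets of $\Z_v$ with no repeated difference \cite[Theorem 2.1]{Yin98}, and it is optimal if it has $\lfloor(v-1)/12\rfloor$ members. For $v=12t+1$ and $v=12t+4$, the CDFs just constructed have $t=\lfloor(v-1)/12\rfloor$ base blocks. \qed

\medskip
Theorem \ref{thm:one} also reproves, for large orders, Bermond's conjecture on perfect difference families, which was settled in full in \cite{lfwz}. In the terminology of that paper, it gives perfect systems of difference sets with block size four, threshold $(p+1)/2$ and any sufficiently large number of blocks, for every $1$-perfect $p$.

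The price of removing the case analysis is the size of $v_0$. The hole $w$ in the proof of Theorem \ref{thm:one} already has more than a million decimal digits, and Lemma \ref{lem:growth} raises the bound much further. The orders below $v_0$ that lie outside the earlier results still depend on direct constructions such as those of \cite{zfw}. A recursive proof of Theorem \ref{thm:zfw} at full strength would have to take over from the known small cases at about $v=600$ when $v\equiv4\pmod{12}$. Whether such a proof exists is left open.

\end{document}
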